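\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{property}{Property}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof for the skewed FDARE]{A Short Proof of Li's Theorem on the
Skewed Fractional Diffusion Advection Reaction Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Y.~Li proved that the Dirichlet problem for the skewed fractional diffusion
advection reaction equation (FDARE) of order $1+\mu$, with variable coefficients
on a bounded interval, has a classical solution, and that for each $t<1+\mu$ this
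solution is a fractional integral of order $t$ of a H\"older function with
integrable endpoint singularities. We give a short proof of the full theorem.
The proof gives uniqueness among all classical solutions, and a brief supplement
covers $t=1+\mu$.

A single barrier shows that the solution, extended by zero, satisfies an equation
on the whole line with an integrable right-hand side. There the equation is solved
by dividing by its symbol. No Abel equation or singular integral equation is
solved, and the regularity is obtained without iteration.
\end{abstract}

\maketitle

\section{Main results}

Let $\Omega=(a,b)$ be a bounded interval, and assume that
\begin{equation}\label{cond}
\begin{cases}
0<\alpha,\beta<1,\quad \alpha+\beta=1,\quad 0<\mu<1,\\
f\in H^*(\Omega),\quad p,q,k\in C^1(\Ob),\quad p',k'\in H(\Ob),\\
k>0 \text{ and } \frac qk-\frac12\left(\frac pk\right)'\ge0 \text{ on }\Ob,\\
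\pi(1-\mu^2)\cot\frac{(1+\mu)\pi}{2}+4(b-a)\left\|\frac{k'}{k}\right\|_{L^\infty(\Omega)}<0.
\end{cases}
\end{equation}
The function spaces are defined in Section~\ref{sec:notation}. With
$A=\alpha\,{_aD_x^{-(1-\mu)}}+\beta\,{_xD_b^{-(1-\mu)}}$, the problem is
\begin{equation}\label{problem}
\begin{cases}
Lu:=-(kAu')'+pu'+qu=f\quad\text{in }\Omega,\\
u(a)=u(b)=0.
\end{cases}
\end{equation}
As in \cite{Li}, a \emph{true solution} is a function $u\in AC(\Ob)$ that has
$u'\in C(\Omega)$ and $Au'\in C^1(\Omega)$ and satisfies \eqref{problem} pointwise.

\begin{theorem}\label{thm}
Under \eqref{cond}, problem \eqref{problem} has exactly one true solution $u$.
It belongs to $\widehat H^{(1+\mu)/2}_0(\Omega)$, and for every real $t<1+\mu$
there is $J_t\in H^*(\Omega)$ such that
\begin{equation}\label{rep}
u(x)={_aD_x^{-t}}J_t,\qquad x\in\Omega.
\end{equation}
\end{theorem}

This is Theorem 1.1 of Li \cite{Li}, except that uniqueness is asserted there only
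within $\widehat H^{(1+\mu)/2}_0(\Omega)$. Li shows by an example that \eqref{rep}
may fail when $t>1+\mu$, and asks whether it holds at $t=1+\mu$.
Corollary~\ref{cor} shows that it does.

\section{Introduction}

The variational theory of FDARE goes back to Ervin and Roop \cite{ER} (2006).
Passing from a weak solution to a true one is delicate, because $u'$ is in general
unbounded at the endpoints even for smooth data. The earlier work closest to ours
follows three lines.

1. Li \cite{Li} (2020) converts the equation into a dominant singular integral
equation. He solves it in several weighted H\"older classes, identifies these
solutions with the one coming from the variational problem, and then iterates,
choosing at each stage one of four solution formulas. He studies the generalized
Abel operator and the structure of solutions further in \cite{LiAbel,LiDec} (2021).

2. Ervin, Heuer and Roop \cite{EHR} (2018), Ervin \cite{E} (2019) and Zheng, Ervin
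and Wang \cite{ZEW} (2022) use the explicit action of the diffusion operator on
weighted Jacobi polynomials. They obtain regularity in weighted Sobolev spaces.

3. Up to sign, the diffusion operator generates a stable L\'evy process. Boundary
regularity by comparison with barriers was developed for the fractional Laplacian
by Ros-Oton and Serra \cite{RS} (2014), and for non-symmetric stable operators by
Dipierro, Ros-Oton, Serra and Valdinoci \cite{DRSV} (2020). For bounded data the
latter find the exact boundary exponent, which lies in $(\mu,1)$.

We take the maximum principle and the idea of a power-type barrier from the third
line. Our energy estimate is Li's coercivity computation, including his division
by $k$. Writing the solution of a Dirichlet problem as a whole-space potential of
the datum and of an exterior density is the classical idea of balayage
\cite{Landkof}. That density is also known as the nonlocal normal derivative; see,
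for example, \cite{ABH}. We prove what we need of all of these.

The simplification rests on two observations. First, Theorem~\ref{thm} does not
require the exact boundary exponents. Any exponent above $\mu$ suffices, and one
is supplied by continuity from the exponent $\mu$, where the computation is
elementary. Second, $H^*(\Omega)$ consists precisely of the integrable functions
that become H\"older continuous when multiplied by the distance to the boundary.
The only mapping property we need then takes a few lines. As a result, the
solvability theory of singular integral equations, the identities linking
fractional and singular integrals, and the weighted H\"older mapping theorems used
in \cite{Li} all drop out of the proof.

\section{Strategy of the proof}

We first treat the model equation $\Lambda u:=-(Au)''=g$ in $\Omega$, with $u=0$
outside $\Omega$. Let $u=Gg$ be its weak solution and $d$ the distance to
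$\{a,b\}$. For small $\e>0$ we prove
\[
|g|\le Cd^{\e-1}\ \Longrightarrow\ |u|\le Cd^{\mu+\e}\ \Longrightarrow\
F:=\Lambda u\in L^1(\R)\text{ and } dF\in L^\infty(\R).
\]
By the Fourier transform, the derivative of $u$ of order $t\in[1,1+\mu)$ is a
linear combination of the left and right integrals of $F$ of order $1+\mu-t$.
These belong to $H^*(\Omega)$.

We then seek the solution of \eqref{problem} in the form $u=Gg$. The lower-order
terms are compact in $g$, so existence follows from uniqueness, and uniqueness
follows from the energy estimate.

\section{Organization of the work}

\begin{itemize}
\item Sections \ref{sec:notation} and \ref{sec:pre} fix the notation and state the
textbook facts that we use.
\item Section \ref{sec:var} constructs $G$.
\item Section \ref{sec:line} extends the model equation to the whole line.
\item Section \ref{sec:reg} deduces the regularity of $Gg$.
\item Section \ref{sec:proof} proves Theorem~\ref{thm}.
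\item Section \ref{sec:app}, which is not needed for Theorem~\ref{thm}, treats
$t=1+\mu$.
\end{itemize}

\section{Convention and notation}\label{sec:notation}

\noindent Convention
\begin{itemize}
\item Functions of $x$ are real-valued. A function given on $\Omega$ is extended
by zero to $\R$. When a function on $\R$ is said to lie in a space over $\Omega$,
its restriction is meant.
\item Continuous representatives are used whenever they exist.
\item The positive constants $c,C$ may depend on $a,b,\alpha,\mu$ and on the
exponents in the statement at hand.
\end{itemize}

\noindent Notation
\begin{itemize}
\item $s=(1+\mu)/2$ and $z_+=\max\{z,0\}$. For $x\in\R$,
\[
d(x)=\min\{|x-a|,|x-b|\},\qquad \rho(x)=(x-a)(b-x).
\]
On $\Omega$ the ratio $\rho/d=\max\{x-a,b-x\}$ and its reciprocal are Lipschitz.
\item $H^\lambda(\Ob)$, $0<\lambda\le1$, is the H\"older space, with seminorm
$[\,\cdot\,]_\lambda$, and $H(\Ob)=\bigcup_\lambda H^\lambda(\Ob)$. The subspace of
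functions vanishing at $a$ and $b$ is $H_0^\lambda(\Ob)$.
\item $H^*(\Omega)$ is the set of functions
$(x-a)^{\e_1-1}(b-x)^{\e_2-1}\varphi(x)$ with $\e_1,\e_2>0$ and
$\varphi\in H_0^\lambda(\Ob)$ for some $\lambda$.
\item $X_\lambda=\{g: dg\in H_0^\lambda(\Ob)\}$, with norm
$\|g\|_\lambda=[dg]_\lambda$. For $F$ on $\R$, put
$\|F\|_*=\|F\|_{L^1(\R)}+\|dF\|_{L^\infty(\R)}$. Every $g\in X_\lambda$ is
continuous in $\Omega$ and satisfies
\begin{equation}\label{size}
|g|\le\|g\|_\lambda\, d^{\lambda-1},\qquad \|g\|_*\le C\|g\|_\lambda.
\end{equation}
\item $\hat v(\xi)=\int e^{-ix\xi}v(x)\,dx$ and
$(\pm i\xi)^\tau=|\xi|^\tau e^{\pm i\pi\tau\sgn(\xi)/2}$.
\item $|v|_s^2=\frac1{2\pi}\int|\xi|^{2s}|\hat v|^2d\xi$. The space
$V=\widehat H_0^s(\Omega)$ is the closure of $C_0^\infty(\Omega)$ in the norm
$(\|v\|_{L^2}^2+|v|_s^2)^{1/2}$.
\item For $\tau>0$, $I_\pm^\tau F=\kappa_\pm^\tau*F$, where
$\kappa_\pm^\tau(x)=|x|^{\tau-1}/\Gamma(\tau)$ if $\pm x>0$ and
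$\kappa_\pm^\tau(x)=0$ otherwise. For functions on $\Omega$ these are the
Riemann--Liouville integrals ${_aD_x^{-\tau}}=I_+^\tau$ and
${_xD_b^{-\tau}}=I_-^\tau$. Further, ${_aD_x^{0}}$ is the identity, and
${_aD_x^{\tau}}=(d/dx)^nI_+^{n-\tau}$ with $n=\lfloor\tau\rfloor+1$.
\item On all of $\R$ we set $Av=K*v$, where
$K=\alpha\kappa_+^{1-\mu}+\beta\kappa_-^{1-\mu}$, and $\Lambda v=-(Av)''$ in the
sense of distributions. If $v\in AC(\Ob)$ vanishes at $a$ and $b$, then
$\Lambda v=-(Av')'$.
\end{itemize}

\section{Prerequisite knowledge}\label{sec:pre}

Apart from the Lax--Milgram theorem, the Fredholm alternative and elementary
distribution theory, the proof of Theorem~\ref{thm} uses three facts.

\begin{property}[{\cite[\S2]{SKM}}]\label{p:RL}
Let $\sigma,\tau>0$, and let $\psi\in L^1_{\rm loc}(\R)$ vanish on $(-\infty,a)$. Then
\[
I_+^\sigma I_+^\tau\psi=I_+^{\sigma+\tau}\psi\quad\text{a.e.},\qquad
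\|I_+^\tau\psi\|_{L^2(\Omega)}\le\frac{(b-a)^\tau}{\Gamma(1+\tau)}\|\psi\|_{L^2(\Omega)}.
\]
The same holds for $I_-$ if $\psi$ vanishes on $(b,\infty)$ instead.
\end{property}

\begin{property}[{\cite[\S7]{SKM}}]\label{p:FT}
If $0<\tau<1$ and $F\in L^1(\R)$, then $I_\pm^\tau F\in L^1(\R)+L^\infty(\R)$, and
its Fourier transform as a tempered distribution is $(\pm i\xi)^{-\tau}\hat F$.
\end{property}

\begin{property}[Sobolev; Arzel\`a--Ascoli]\label{p:emb}
Since $s>1/2$, the elements of $V$ are continuous on $\R$ and vanish outside
$\Omega$, and $V\subset L^\infty(\R)$ continuously. For $0<\e<\tau\le1$ the
inclusion of Banach spaces $H_0^\tau(\Ob)\subset H_0^\e(\Ob)$ is compact, and hence
so is $X_\tau\subset X_\e$.
\end{property}

\section{Variational formulation}\label{sec:var}

By Property~\ref{p:FT}, $\widehat{\Lambda v}=\ell\hat v$ for $v\in L^1(\R)$, where
\[
\ell(\xi)=\xi^2\big(\alpha(i\xi)^{\mu-1}+\beta(-i\xi)^{\mu-1}\big).
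\]
The symbol $\ell$ is positively homogeneous of degree $2s=1+\mu$, and
\begin{equation}\label{symbol}
\ell(-\xi)=\overline{\ell(\xi)},\qquad
\operatorname{Re}\ell(\xi)=-\cos(\pi s)|\xi|^{2s}>0\quad(\xi\ne0).
\end{equation}
Thus $B[u,v]=\frac1{2\pi}\int\ell\,\hat u\,\overline{\hat v}\,d\xi$ is a bounded real
bilinear form on $V$, with $B[u,u]=-\cos(\pi s)|u|_s^2$.

\begin{lemma}\label{l:poincare}
If $u\in V\cap AC(\Ob)$, then
\[
\|u\|_{L^2(\Omega)}\le\frac{(b-a)^s}{\Gamma(1+s)}|u|_s,\qquad
\|Au'\|_{L^2(\Omega)}\le\frac{(b-a)^{1-s}}{\Gamma(2-s)}|u|_s.
\]
\end{lemma}

\begin{proof}
Put $\psi_\pm=I_\pm^{1-s}u'$. Property~\ref{p:FT} and Plancherel's theorem give
$\|\psi_\pm\|_{L^2(\R)}=|u|_s$. Since $2(1-s)=1-\mu$, we have $u=I_+^s\psi_+$ and
$Au'=\alpha I_+^{1-s}\psi_++\beta I_-^{1-s}\psi_-$. Now apply Property~\ref{p:RL}.
\end{proof}

The first inequality extends to $V$ by density, so $B$ is coercive. By
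Property~\ref{p:emb} and the Lax--Milgram theorem, there is a linear map
$G:L^1(\Omega)\to V$ with
\begin{equation}\label{weak}
B[Gg,v]=\int_\Omega gv\qquad\text{for all }v\in V.
\end{equation}
Taking $v\in C_0^\infty(\Omega)$ shows that $\Lambda Gg=g$ in $\Omega$ as distributions.

\section{Extending the equation to the whole line}\label{sec:line}

For $y\neq0$ let $\nu(y)=K''(y)=\mu(1+\mu)K(y)/y^2$. On each half-line $\nu$ is a
positive multiple of $|y|^{-2-\mu}$.

\begin{lemma}\label{l:max}
Let $v$ be continuous on $\R$ with compact support.
\begin{enumerate}
\item On any open set where $v$ is smooth,
\begin{equation}\label{levy}
\Lambda v(x)=\int_\R\big[v(x)-yv'(x)-v(x-y)\big]\nu(y)\,dy.
\end{equation}
\item If $v=0$ outside $\Omega$ and $\Lambda v\le0$ in $\Omega$ as a distribution,
then $v\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $v\in C_0^\infty(\R)$, and denote the bracket in \eqref{levy} by $r(y)$. Then
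$\Lambda v(x)=\int Kr''\,dy$. Integrate by parts twice on each half-line. There are
no boundary terms, because $Kr'$ and $K'r$ are $O(\min\{|y|^{1-\mu},|y|^{-\mu}\})$.
This gives \eqref{levy}. If instead $v$ vanishes near $x$, then \eqref{levy} follows
by differentiating $K*v$ under the integral sign. A cutoff reduces the general case
to these two.

2. Suppose that $\max v>0$. Let $v_\delta=\eta_\delta*v$, where $\eta_\delta\ge0$ is
a mollifier supported in $[-\delta,\delta]$, and let $x_\delta$ be a maximum point
of $v_\delta$. Since $v_\delta\to v$ uniformly, $v(x_\delta)\to\max v$. So for small
$\delta$ the points $x_\delta$ stay in a compact subset of $\Omega$, and
$\Lambda v_\delta(x_\delta)=(\eta_\delta*\Lambda v)(x_\delta)\le0$. But
$v_\delta'(x_\delta)=0$, so the bracket in \eqref{levy} for $v_\delta$ at $x_\delta$
is nonnegative, and it is positive for large $|y|$. Hence
$\Lambda v_\delta(x_\delta)>0$, a contradiction.
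\end{proof}

\begin{lemma}\label{l:barrier}
There are $\e_0\in(0,1-\mu)$ and $c>0$ such that
$\Lambda(\rho_+^{\mu+\e})\ge c\rho^{\e-1}$ in $\Omega$ whenever $0<\e\le\e_0$.
\end{lemma}

\begin{proof}
1. Let $\mu\le\theta\le1$ and $x\in\Omega$, and write $\rho,\rho'$ for
$\rho(x),\rho'(x)$. Since $\rho(x-y)=\rho-\rho'y-y^2$, the substitution $y=\rho z$ in
\eqref{levy} gives $\Lambda(\rho_+^\theta)(x)=\rho^{\theta-1-\mu}Q(\theta,x)$, where
\[
Q(\theta,x)=\int_\R\big[1-\theta\rho'z-(1-\rho'z-\rho z^2)_+^\theta\big]\nu(z)\,dz.
\]
The bracket is $O(\min\{z^2,|z|\})$ uniformly on the compact set $[\mu,1]\times\Ob$.
By dominated convergence $Q$ is continuous on this set. It therefore suffices to
prove that $Q(\mu,x)>0$ for every $x\in\Ob$.

2. Put $h(z)=1-\mu z-(1-z)_+^\mu$. Dropping the term $\rho z^2$ gives
\begin{equation}\label{Qh}
Q(\mu,x)\ge\int_\R h(\rho'z)\nu(z)\,dz,
\end{equation}
with strict inequality if $x\in\Omega$. For $z<0$ we have $h(z)>0$ by concavity, while
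\[
\int_0^\infty\frac{h(z)}{z^{2+\mu}}\,dz
=\left[\frac{(1-z)_+^{1+\mu}-1+(1+\mu)z}{(1+\mu)z^{1+\mu}}\right]_{0}^{\infty}=0.
\]
If $\rho'\ne0$, the half-line $\rho'z>0$ thus contributes zero to the integral in
\eqref{Qh}, and the other half-line contributes a positive amount. If $\rho'=0$, the
integral is zero, but then $x$ is the midpoint of $\Omega$ and \eqref{Qh} is strict.
In both cases $Q(\mu,x)>0$.
\end{proof}

\begin{lemma}\label{l:line}
Let $0<\e\le\e_0$, $g\in X_\e$ and $u=Gg$. Then the distribution $\Lambda u$ is, on
all of $\R$, a function $F$ satisfying
\begin{equation}\label{Fbound}
|F|\le C\|g\|_\e\min\{d^{\e-1},d^{\e-2}\}.
\end{equation}
In particular $\|F\|_*\le C\|g\|_\e$.
\end{lemma}

\begin{proof}
1. We may assume $\|g\|_\e=1$, so that $|g|\le C\rho^{\e-1}$ in $\Omega$. By
Lemma~\ref{l:barrier}, the functions $\pm u-C\rho_+^{\mu+\e}$ satisfy the hypotheses
of Lemma~\ref{l:max}(2) when $C$ is large. Hence
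\begin{equation}\label{decay}
|u|\le Cd^{\mu+\e}.
\end{equation}

2. By \eqref{weak} and \eqref{levy}, on $\R\setminus\{a,b\}$ the distribution
$\Lambda u$ is the function
\begin{equation}\label{Fdef}
F(x)=g(x)\quad(x\in\Omega),\qquad
F(x)=-\int_\Omega u(y)\nu(x-y)\,dy\quad(x\notin\Ob).
\end{equation}
For $x\notin\Ob$ and $y\in\Omega$, both $d(x)$ and $d(y)$ are at most $|x-y|$. So
\eqref{decay} gives $|F(x)|\le C\int_\Omega|x-y|^{\e-2}dy$, which implies
\eqref{Fbound} outside $\Ob$. In $\Omega$, \eqref{Fbound} follows from \eqref{size}.

3. The distribution $S=\Lambda u-F$ is supported in $\{a,b\}$, so it is a finite
combination of Dirac masses and their derivatives. Let $\phi\in C_0^\infty(\R)$ and
$\phi_\delta(x)=\phi((x-a)/\delta)$. The transpose $\Lambda^*$ is $\Lambda$ with
$\alpha$ and $\beta$ interchanged, and $|\Lambda^*\phi(z)|\le C(1+|z|)^{-2-\mu}$ by
\eqref{levy}, with $C$ depending on $\phi$. Scaling and \eqref{decay} give
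\[
|\langle\Lambda u,\phi_\delta\rangle|
=\delta^{-\mu}\left|\int_\R u(a+\delta z)\Lambda^*\phi(z)\,dz\right|
\le C\delta^{\e}\int_\R\frac{|z|^{\mu+\e}}{(1+|z|)^{2+\mu}}\,dz\longrightarrow0
\]
as $\delta\to0$. Also $\int F\phi_\delta\to0$, because $F\in L^1(\R)$. Thus
$\langle S,\phi_\delta\rangle\to0$. Choosing $\phi(z)=z^j$ near $0$ shows that the
$j$-th derivative of the Dirac mass at $a$ has coefficient zero, for each $j\ge0$.
The same argument applies at $b$. Hence $S=0$.
\end{proof}

\section{Raising the regularity}\label{sec:reg}

The first two lemmas describe $H^*(\Omega)$ and the action of fractional integrals.
The third applies them to $Gg$.

\begin{lemma}\label{l:Hstar}
We have $H^*(\Omega)=\bigcup_{0<\lambda\le1}X_\lambda$. Moreover, if
$g\in L^1(\Omega)$ and $dg$ is $\lambda$-H\"older on $\Omega$, then $g\in X_\lambda$.
\end{lemma}

\begin{proof}
1. In the definition of $X_\lambda$ we may replace $d$ by $\rho$. If
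$g\in H^*(\Omega)$, then $\rho g=(x-a)^{\e_1}(b-x)^{\e_2}\varphi$ is H\"older and
vanishes at $a$ and $b$. So $g$ lies in some $X_\lambda$.

2. Conversely, let $\varphi=\rho g\in H_0^{2\gamma}(\Ob)$, so that
$|\varphi|\le C\rho^{2\gamma}$. Take $x,y\in\Omega$ with $\rho(y)\le\rho(x)$. Then
$|\varphi(x)-\varphi(y)|\le C\min\{|x-y|,\rho(x)\}^{2\gamma}
\le C|x-y|^\gamma\rho(x)^\gamma$, and therefore
\[
\left|\frac{\varphi(x)}{\rho(x)^\gamma}-\frac{\varphi(y)}{\rho(y)^\gamma}\right|
\le\frac{|\varphi(x)-\varphi(y)|}{\rho(x)^\gamma}
+\frac{|\varphi(y)|}{\rho(x)^\gamma\rho(y)^\gamma}\big(\rho(x)^\gamma-\rho(y)^\gamma\big)
\le C|x-y|^\gamma,
\]
with $C$ depending on $g$. So $\varphi\rho^{-\gamma}\in H_0^\gamma(\Ob)$, and
$g=\rho^{\gamma-1}(\varphi\rho^{-\gamma})\in H^*(\Omega)$.

3. If $dg$ is H\"older on $\Omega$, it has limits at $a$ and $b$. If $g$ is
integrable, these limits are zero, since $1/d$ is not integrable at either endpoint.
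\end{proof}

\begin{lemma}\label{l:map}
If $0<\tau<1$ and $\|F\|_*<\infty$, then $I_\pm^\tau F\in X_\tau$ and
$\|I_\pm^\tau F\|_\tau\le C\|F\|_*$.
\end{lemma}

\begin{proof}
Let $\kappa=\kappa_\pm^\tau$ and $v=\kappa*F$. This integral converges absolutely at
every point of $\Omega$, and $v\in L^1(\Omega)$. Write
\[
d(x)\kappa(x-y)=d(y)\kappa(x-y)+N(x,y),\qquad N(x,y)=\big(d(x)-d(y)\big)\kappa(x-y).
\]
Since $d$ is $1$-Lipschitz, $N(\cdot,y)$ is continuous, is locally Lipschitz away
from $y$, and satisfies $|\partial_xN|\le C|x-y|^{\tau-1}$ a.e. Integration gives
$|N(x,y)-N(x',y)|\le C|x-x'|^\tau$ for all $y$. By scaling,
$\int_\R|\kappa(x-y)-\kappa(x'-y)|\,dy=C|x-x'|^\tau$. Hence, for $x,x'\in\Omega$,
\[
|d(x)v(x)-d(x')v(x')|\le C|x-x'|^\tau\big(\|dF\|_{L^\infty(\R)}+\|F\|_{L^1(\R)}\big).
\]
The last assertion of Lemma~\ref{l:Hstar} finishes the proof.
\end{proof}

\begin{lemma}\label{l:reg}
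Let $0<\e\le\e_0$, $g\in X_\e$ and $u=Gg$. Then:
\begin{enumerate}
\item $u\in AC(\Ob)$ and $\|u\|_\mu+\|u'\|_\mu+\|Au'\|_{1-\mu}\le C\|g\|_\e$;
\item $u'\in C(\Omega)$, $Au'\in C^1(\Omega)$, and $-(Au')'=g$ at every point of $\Omega$;
\item for every $t<1+\mu$, \eqref{rep} holds with some $J_t\in H^*(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $F$ be as in Lemma~\ref{l:line}, so that $\ell\hat u=\hat F$. Fix
$1\le t<1+\mu$ and put $\tau=1+\mu-t\in(0,1)$. By \eqref{symbol}, the function
$m(\xi)=(i\xi)^t/\ell(\xi)$ is positively homogeneous of degree $-\tau$, and
$m(-\xi)=\overline{m(\xi)}$. The numbers $e^{\mp i\pi\tau/2}$ form a basis of
$\mathbb C$ over $\R$. Expanding $m(1)$ in this basis gives real $c_\pm$ with
$m(\xi)=c_+(i\xi)^{-\tau}+c_-(-i\xi)^{-\tau}$ for all $\xi\ne0$. Define
\[
J_t=c_+I_+^\tau F+c_-I_-^\tau F\in L^1_{\rm loc}(\R).
\]
By Property~\ref{p:FT},
\begin{equation}\label{Jhat}
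\widehat{J_t}=(i\xi)^t\hat u.
\end{equation}
By Lemmas \ref{l:line}, \ref{l:Hstar} and \ref{l:map}, $J_t\in X_\tau\subset H^*(\Omega)$
and $\|J_t\|_\tau\le C\|g\|_\e$.

2. For $t=1$, \eqref{Jhat} says that $u'=J_1$ on $\R$. So $u$ is absolutely continuous
and $\|u'\|_\mu\le C\|g\|_\e$. Lemma~\ref{l:map} and \eqref{size}, applied on $\Omega$
to $Au'$ and to $u=I_+^\mu I_+^{1-\mu}u'$, give the rest of (1). In particular $u'$
and $Au'$ are continuous in $\Omega$. The distributional derivative of $Au'$ in
$\Omega$ is the continuous function $-g$, and (2) follows.

3. Let $1<t<1+\mu$ and $W=I_+^{2-t}u'$. By Property~\ref{p:FT} and \eqref{Jhat},
$W'=J_t$ on $\R$. Since $W$ vanishes on $(-\infty,a)$, so does $J_t$, and
$W=I_+^1J_t$. Hence
\[
u=I_+^1u'=I_+^{t-1}W=I_+^tJ_t.
\]
The first and last functions are continuous, so \eqref{rep} holds at every point.

4. The case $t=1$ is $u=I_+^1u'$. For $t<1$ put $J_t=I_+^{1-t}u'$ on $\Omega$. Writing
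$I_+^{1-t}$ as a product of integrals of order less than $1$, we get
$J_t\in H^*(\Omega)$ from \eqref{size} and Lemmas \ref{l:Hstar} and \ref{l:map}. If
$0<t<1$, then $I_+^tJ_t=I_+^1u'=u$, and both sides are continuous in $\Omega$. If
$t=0$, then $J_t=u$. If $t<0$, then $J_t=I_+^{|t|}u$ and
${_aD_x^{|t|}}J_t=(d/dx)^nI_+^nu=u$. This proves (3).
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

\begin{proof}
Put $Ru=(pu'+qu-k'Au')/k$. After division by $k$, the equation in \eqref{problem}
reads $-(Au')'+Ru=f/k$.

1. \emph{Uniqueness.} Let $u$ be a true solution with $f=0$. Then
$g=-Ru\in L^1(\Omega)$ and $\Lambda u=g$ in $\Omega$. Lemma~\ref{l:max}(2), applied to
$\pm(u-Gg)$, shows that $u=Gg\in V$. Take $v=u$ in \eqref{weak} and integrate the
advection term by parts, which is allowed because $u\in AC(\Ob)$:
\[
-\cos(\pi s)|u|_s^2=\int_\Omega\frac{k'}{k}\,u\,Au'
-\int_\Omega\Big(\frac qk-\frac12\Big(\frac pk\Big)'\Big)u^2
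\le\Big\|\frac{k'}k\Big\|_{L^\infty(\Omega)}\frac{(b-a)\,|u|_s^2}{\Gamma(1+s)\Gamma(2-s)}.
\]
Here we used \eqref{cond} and Lemma~\ref{l:poincare}. By the reflection formula,
$\Gamma(1+s)\Gamma(2-s)=\pi(1-\mu^2)/(4\sin\pi s)$. The inequality therefore becomes
\[
0\le\Big(\pi(1-\mu^2)\cot(\pi s)+4(b-a)\Big\|\frac{k'}k\Big\|_{L^\infty(\Omega)}\Big)|u|_s^2.
\]
The factor in parentheses is negative by \eqref{cond}, so $u=0$. By linearity there is
at most one true solution for any $f$.

2. \emph{Reduction to a compact operator.} By \eqref{cond} and Lemma~\ref{l:Hstar}, we
can choose $0<\e<\min\{\e_0,\mu\}$ such that $f\in X_\e$ and $k'\in H^\e(\Ob)$.
Multiplication by $1/k$, $p/k$, $q/k$ or $k'/k$ is then bounded on $X_\e$. The
inclusions of $X_\mu$ and $X_{1-\mu}$ in $X_\e$ are compact by Property~\ref{p:emb}.
So Lemma~\ref{l:reg}(1) shows that $RG:X_\e\to X_\e$ is compact. By
Lemma~\ref{l:reg}(1) and (2), for $g\in X_\e$ the function $Gg$ is a true solution of
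\eqref{problem} if and only if
\begin{equation}\label{fredholm}
g+RGg=f/k.
\end{equation}

3. \emph{Existence and representation.} If $g\in X_\e$ and $g+RGg=0$, then $Gg=0$ by
step 1, and so $g=\Lambda Gg=0$ in $\Omega$. By the Fredholm alternative,
\eqref{fredholm} has a solution $g\in X_\e$. Then $u=Gg$ is a true solution, it lies in
$V=\widehat H_0^{(1+\mu)/2}(\Omega)$, and Lemma~\ref{l:reg}(3) gives \eqref{rep} for
every $t<1+\mu$.
\end{proof}

\section{Applications}\label{sec:app}

We close with the question posed at the end of \cite{Li}. We claim no priority for the
answer, as we have not compared it with the decomposition results of \cite{LiDec}.

At $t=1+\mu$ the multiplier $m$ in Lemma~\ref{l:reg} has degree zero. The fractional
integrals are then replaced by the identity and the Hilbert transform
$\mathcal HF(x)=\frac1\pi\,\mathrm{p.v.}\int_\R\frac{F(y)}{x-y}\,dy$. Only its
unweighted theory is needed.

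\begin{property}[{M.~Riesz; Plemelj--Privalov; see \cite[Chapter V]{T}}]\label{p:H}
If $F\in L^r(\R)$ with $1<r\le2$, then $\mathcal HF\in L^r(\R)$ and
$\widehat{\mathcal HF}=-i\sgn(\xi)\hat F$. If $F$ has compact support and is
$\lambda$-H\"older on $\R$ with $0<\lambda<1$, then $\mathcal HF$ is
$\lambda$-H\"older on bounded intervals.
\end{property}

\begin{corollary}\label{cor}
Under \eqref{cond}, the true solution of \eqref{problem} satisfies
$u={_aD_x^{-(1+\mu)}}J$ for some $J\in H^*(\Omega)$.
\end{corollary}

\begin{proof}
1. Write $u=Gg$ with $g\in X_\e$ as in Section~\ref{sec:proof}, and let $F=\Lambda u$.
By \eqref{Fbound}, $F\in L^r(\R)$ for some $r\in(1,2]$. By \eqref{symbol},
$(i\xi)^{1+\mu}/\ell(\xi)=c_1-ic_2\sgn\xi$ with real $c_1,c_2$. Thus
$J=c_1F+c_2\mathcal HF\in L^r(\R)$ satisfies \eqref{Jhat} with $t=1+\mu$. Step 3 of the
proof of Lemma~\ref{l:reg} applies unchanged and gives $u={_aD_x^{-(1+\mu)}}J$. Since
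$F=g$ in $\Omega$, by Lemma~\ref{l:Hstar} it remains to show that $\rho\,\mathcal HF$
is H\"older on $\Omega$.

2. Take $\chi\in C_0^\infty(\R)$ equal to $1$ near $\Ob$, and put $F_0=\chi F$. Then
$\mathcal H(F-F_0)$ is smooth near $\Ob$. Differentiating \eqref{Fdef} and using
\eqref{decay} gives $|F'|\le Cd^{\e-2}$ outside $\Ob$, with $C$ depending on $g$.
Hence $|\rho F_0|\le Cd^\e$ and $|(\rho F_0)'|\le Cd^{\e-1}$ there. Together with
$\rho g\in H_0^\e(\Ob)$, this shows that $\rho F_0$ is $\e$-H\"older on $\R$. Finally,
$\rho(x)-\rho(y)=(x-y)(a+b-x-y)$, so for $x\in\Omega$
\[
\rho(x)\mathcal HF_0(x)=\mathcal H(\rho F_0)(x)+\frac1\pi\int_\R(a+b-x-y)F_0(y)\,dy.
\]
The first term is H\"older by Property~\ref{p:H}, and the second is affine in $x$.
\end{proof}

\end{document}
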